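\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb{C}}
\nc{\SG}{\mathfrak{S}}
\nc{\opi}{\overline{\pi}}
\nc{\id}{\mathrm{id}}
\nc{\sfB}{\mathsf{B}}
\nc{\sfD}{\mathsf{D}}
\nc{\bfF}{\mathbf{F}}
\nc{\calP}{\mathcal{P}}
\nc{\scrC}{\mathscr{C}}
\nc{\scrN}{\mathscr{N}}
\nc{\scrP}{\mathscr{P}}
\nc{\scrU}{\mathscr{U}}
\nc{\bbE}{\mathbb{E}}
\nc{\rmod}{\text{\bf mod-}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
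\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Asc}{Asc}

\title[Finite resolutions by poset modules]{Finite resolutions by poset modules of the $0$-Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Poset module, $0$-Hecke algebra, weak Bruhat order, derived category, representation dimension}
\subjclass[2020]{20C08, 16E10, 05E10, 18G80}

\begin{document}

\begin{abstract}
Choi--Kim--Oh proved that the category $\scrP(n)$ of direct sums of poset modules has the same Grothendieck group as the category of all finite dimensional $H_n(0)$-modules.
Firstly, we lift their isomorphism to an equivalence of bounded derived categories, and we show that for $n\ge 4$ every finite dimensional $H_n(0)$-module has a resolution of length at most $2n-6$ by direct sums of modules of naturally labeled posets. Both results have analogues for all finite Coxeter groups.
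Secondly, we prove that the bound $2n-6$ for naturally labeled posets is optimal for every $n\ge4$.
Finally, we show that with arbitrary posets, or indeed with any finite family of modules, no bound smaller than $n-3$ is possible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $0$-Hecke algebra $H_n(0)$ is self-injective, so a module which is not projective has no finite projective resolution. For $n\ge4$ it also has infinitely many indecomposable modules. In this paper we show that a finite family of combinatorial modules nevertheless resolves every finite dimensional module, in a number of steps that is linear in $n$.

Duchamp--Hivert--Thibon~\cite{DHT} attached to each partial order $P$ on $[n]=\{1,\dots,n\}$ a right $H_n(0)$-module $M_P$, whose basis consists of the linear extensions of $P$. Let $\scrP(n)$ be the category of finite direct sums of these \emph{poset modules}. Choi--Kim--Oh~\cite[Theorem 3.5]{CKO} proved that the inclusions $\scrP(n)\subseteq\rmod H_n(0)$ induce an isomorphism of Hopf algebras
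\begin{equation}\label{eq:CKO}
\bigoplus_{n\ge0}G_0(\scrP(n))\ \cong\ \bigoplus_{n\ge0}G_0(\rmod H_n(0))\ \cong\ \mathrm{QSym}.
\end{equation}
The corresponding statement for weak Bruhat interval modules is due to Jung--Kim--Lee--Oh~\cite{JKLO}, and Kim--Searles~\cite{KS} recently proved both statements in type $B$. In related work, Liao--Yang--Yu~\cite{LYY} classified the interval modules up to isomorphism, and Almousa--Lu~\cite{AL} lifted identities between ribbon functions to exact complexes of projective modules.

The isomorphism \eqref{eq:CKO} concerns only composition factors. It says that the class of a module $X$ is an alternating sum of classes of objects of $\scrP(n)$. We ask whether such a sum comes from an exact sequence
\begin{equation}\label{eq:res}
0\to C_d\to\cdots\to C_1\to C_0\to X\to0,
\end{equation}
and how large $d$ has to be. For a class $\scrC$ of modules, let $\rd(\scrC)$ be the least $d$ such that every finite dimensional $X$ has a resolution \eqref{eq:res} with all $C_i\in\scrC$, or $\infty$ if there is no such $d$. The model for this question is the theorem of Balmer--Gallauer~\cite{BG} that every finite dimensional modular representation of a finite group has a finite resolution by $p$-permutation modules. In that setting, the optimal length was found by Walsh~\cite{Wal} for groups of prime order and by Harman~\cite{Har} for the Klein four-group.

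In Section~\ref{sec:upper}, we construct the resolutions. We first prove that there is an equivalence
\[
D^b(\scrP(n))\ \simeq\ D^b(\rmod H_n(0))
\]
which induces \eqref{eq:CKO} on Grothendieck groups (Theorem~\ref{thm:derived}). Let $\scrN(n)\subseteq\scrP(n)$ be the subcategory coming from naturally labeled posets. We then prove that $\rd(\scrN(n))\le2n-6$ for $n\ge4$. More generally, for a finite Coxeter group of rank $r\ge3$, every module has a resolution of length at most $2r-4$ by direct sums of lower weak Bruhat interval modules (Theorem~\ref{thm:upper}).

In Section~\ref{sec:natural}, we prove the matching lower bound. This completes our main result (Theorem~\ref{thm:main}):
\[
\rd(\scrN(n))=2n-6\qquad\text{for every }n\ge4.
\]

In Section~\ref{sec:arbitrary}, we allow arbitrary labelings. We compute the Ext algebra of one irreducible module and deduce that no finite family of modules achieves a bound smaller than $n-3$ (Theorem~\ref{thm:any}). Hence
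\[
n-3\le\rd(\scrP(n))\le2(n-3)\qquad(n\ge4),
\]
and the representation dimension of $H_n(0)$ lies between $n-1$ and $2n-4$. Bounds of this kind for Hecke algebras at roots of unity are due to Bergh--Erdmann~\cite{BE}. We also show that $\rd(\scrP(4))=1$. We do not determine the exact value of $\rd(\scrP(n))$ for $n\ge5$.

\section{Preliminaries}

Modules are finite dimensional over $\C$, and they are right modules unless we say otherwise. A \emph{$\scrC$-resolution of length $d$} is an exact sequence \eqref{eq:res} with all $C_i\in\scrC$. For a module $T$, we write $\add T$ for the category of direct summands of finite direct sums of copies of $T$. Our reference for Coxeter groups is~\cite{BB}.

\subsection{The $0$-Hecke algebra}
Let $(W,S)$ be a finite Coxeter system of rank $r=|S|$. We denote by $\ell$ the length function, by $\preceq_L,\preceq_R$ the weak Bruhat orders, and by $\Des_L,\Des_R$ the descent sets. Put $\Asc_R(w)=S\setminus\Des_R(w)$ and $\Asc_L(w)=S\setminus\Des_L(w)$. For $J\subseteq S$, let $w_0(J)$ be the longest element of the subgroup generated by $J$, and let $w_0=w_0(S)$.

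The $0$-Hecke algebra $H=H_W(0)$ is generated by idempotents $\pi_s$ $(s\in S)$ subject to the braid relations. Put
\[
\opi_s=\pi_s-1\qquad\text{and}\qquad p_s=1-\pi_s.
\]
These elements also satisfy the braid relations, each $p_s$ is idempotent, and $p_s\pi_s=\pi_sp_s=0$. Products along reduced words give three bases $\{\pi_w\}$, $\{\opi_w\}$, $\{p_w\}$ of $H$. The right ideal $\pi_wH$ has basis $\{\pi_x\mid x\succeq_Rw\}$, and the left ideal $H\pi_w$ has basis $\{\pi_x\mid x\succeq_Lw\}$. The algebra $H$ is free on either side over the subalgebra $H_J$ generated by the $\pi_s$ with $s\in J$. It is a Frobenius algebra~\cite{Fay}, and therefore self-injective.

For $W=\SG_n$ we write $H_n=H_n(0)$ and identify $S$ with $[n-1]$.

\subsection{Poset modules and interval modules}
Let $\Sigma$ be either a right weak Bruhat interval $[u,v]_R\subseteq W$, or the set $\Sigma_R(P)\subseteq\SG_n$ of linear extensions of a poset $P$ on $[n]$, written as words. Then $\C\Sigma$ is a module under
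\begin{equation}\label{eq:action}
\gamma\cdot\opi_s=\begin{cases}
-\gamma&\text{if }s\in\Des_R(\gamma),\\
\gamma s&\text{if }s\notin\Des_R(\gamma)\text{ and }\gamma s\in\Sigma,\\
0&\text{otherwise}.
\end{cases}
\end{equation}
We denote it by $\sfB(u,v)$ in the first case and by $M_P$ in the second. In type $A$, every $\sfB(u,v)$ is a poset module~\cite[Section 4.3]{CKO}. We call $P$ \emph{naturally labeled} if $i\prec_Pj$ implies $i<j$. Let $\scrP(n)$ (resp.\ $\scrN(n)$) be the full subcategory of modules isomorphic to finite direct sums of modules $M_P$ with $P$ arbitrary (resp.\ naturally labeled). The antichain gives $H_n\in\scrN(n)$.

By Norton~\cite{Nor}, the irreducible $H$-modules are the one-dimensional modules $\bfF_I$ $(I\subseteq S)$, on which $p_s$ acts as $1$ if $s\in I$ and as $0$ otherwise. The projective cover $\calP_I$ of $\bfF_I$ is the module of the interval $\{w\mid\Des_L(w)=I\}$. In particular, $\bfF_\emptyset$ and $\bfF_S$ are projective and injective, so each of them forms a block.

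Our resolutions will be built from the principal right ideals
\[
U_w:=\pi_wH\qquad(w\in W).
\]
Let $\scrU$ be the full subcategory of modules isomorphic to finite direct sums of these ideals. The following lemma is known in type $A$ (compare \cite{DHT,JKLO}). We include a proof for all types.

\begin{lemma}\label{lem:ideal}
We have $U_w\cong\sfB(\id,w^{-1}w_0)$. If $W=\SG_n$, then $\scrU\subseteq\scrN(n)$.
\end{lemma}

\begin{proof}
An element $x$ satisfies $x\preceq_Rw^{-1}w_0$ if and only if $\ell(wx)=\ell(w)+\ell(x)$. For such $x$, the product $\pi_w\opi_x$ equals $\pi_{wx}$ plus shorter terms, so these products form a basis of $U_w$. The action on this basis is \eqref{eq:action}, provided that $\pi_w\opi_x=0$ whenever $\ell(wx)<\ell(w)+\ell(x)$.

We prove this vanishing by induction on $\ell(w)$. The inequality holds exactly when some positive root $\beta$ satisfies $w\beta<0$ and $x^{-1}\beta<0$. Write $w=w's$ with $\ell(w')<\ell(w)$. If $s\in\Des_L(x)$, then $\pi_s\opi_x=0$. Otherwise
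\[
\pi_w\opi_x=\pi_{w'}\opi_{sx}+\pi_{w'}\opi_x,
\]
and the first term vanishes by induction. The simple root $\alpha_s$ satisfies $w'\alpha_s>0$ and $x^{-1}\alpha_s>0$. Thus $\beta\ne\alpha_s$, and $s\beta=\beta-t\alpha_s$ is a positive root, where $t\in\mathbb R$. Both $w'$ and $x^{-1}$ make $\beta$ negative if $t\le0$, and both make $s\beta$ negative if $t>0$. So the second term vanishes by induction too.

For $v\in\SG_n$, declare $i\prec_Pj$ when $i<j$ and $i$ precedes $j$ in $v$. Since $\preceq_R$ is containment of inversion sets, $[\id,v]_R=\Sigma_R(P)$. This gives the second assertion.
\end{proof}

\section{Resolutions by poset modules}\label{sec:upper}

In this section $(W,S)$ is any finite Coxeter system of rank $r\ge1$, and
\[
U=\bigoplus_{w\in W}U_w,\qquad A=\End_H(U).
\]
We first bound the global dimension of $A$. We then pass from $A$-modules to $H$-modules by Auslander's method~\cite{Aus}.

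\subsection{The endomorphism algebra of the principal right ideals}
Let $e_w\in A$ be the projection onto $U_w$, so that $e_vAe_u=\Hom_H(U_u,U_v)$.

\begin{lemma}\label{lem:basis}
The space $e_vAe_u$ has a basis consisting of the maps
\[
[v,x,u]:\pi_uh\mapsto\pi_xh\qquad(x\succeq_Rv,\ x\succeq_Lu).
\]
Moreover, $[v',x',v]\,[v,x,u]=[v',y,u]$ for some $y$ with $y\succeq_Rx'$ and $y\succeq_Lx$.
\end{lemma}

\begin{proof}
By self-injectivity, every homomorphism $U_u\to H$ is left multiplication by an element of $H$. So evaluation at $\pi_u$ identifies $e_vAe_u$ with $\pi_vH\cap H\pi_u$, which gives the basis. Write $\pi_x=\pi_v\pi_t$ and $\pi_{x'}=\pi_{t'}\pi_v$. The composite sends $\pi_u$ to $\pi_{x'}\pi_t=\pi_{t'}\pi_x$, and this is an element $\pi_y$ of the stated kind.
\end{proof}

Let $A^k$ be the span of the $[v,x,u]$ with $\ell(x)\ge k$. By Lemma~\ref{lem:basis}, it is a two-sided ideal. For $x\in W$ of length $k$, define a right and a left $A$-module by
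\[
\Delta_x=e_xA/e_xA^{k+1}\qquad\text{and}\qquad\Delta'_x=Ae_x/A^{k+1}e_x.
\]
Their bases are $\{[x,x,u]\mid u\preceq_Lx\}$ and $\{[v,x,x]\mid v\preceq_Rx\}$. Since $[v,x,x][x,x,u]=[v,x,u]$, multiplication gives an isomorphism of bimodules
\begin{equation}\label{eq:layers}
\bigoplus_{\ell(x)=k}\Delta'_x\otimes_\C\Delta_x\ \cong\ A^k/A^{k+1}.
\end{equation}

\begin{remark}
The maps $[v,x,u]$ are the morphisms of the Sch\"utzenberger category of the $0$-Hecke monoid, in the sense of Costa--Steinberg~\cite{CS}. Each factors uniquely as a surjection followed by an inclusion. So $A$ is a Reedy algebra, and \eqref{eq:layers} is an instance of the quasi-hereditary structure found by Dalezios--\v{S}\v{t}ov\'{\i}\v{c}ek~\cite{DS}.
\end{remark}

\begin{lemma}\label{lem:standard}
Each $\Delta_x$ has a finite resolution by direct sums of modules $e_wA$, and each $\Delta'_x$ has one by direct sums of modules $Ae_w$. Both have projective dimension at most $r-1$.
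\end{lemma}

\begin{proof}
For $K\subseteq\Asc_R(x)$, composition with the inclusion $U_{xw_0(K)}\subseteq U_x$ identifies $e_{xw_0(K)}A$ with the span of those $[x,y,u]$ for which $y\succeq_Rxw_0(K)$. The inclusions among these submodules of $e_xA$, with the usual simplicial signs, form a complex
\begin{equation}\label{eq:cube}
\cdots\to\bigoplus_{|K|=2}e_{xw_0(K)}A\to\bigoplus_{|K|=1}e_{xw_0(K)}A\to e_xA.
\end{equation}
Fix a basis element $[x,y,u]$ and put $D=\Des_L(x^{-1}y)$. Then $D\subseteq\Asc_R(x)$, and $y\succeq_Rxw_0(K)$ if and only if $K\subseteq D$. As a complex of vector spaces, \eqref{eq:cube} is therefore a direct sum in which $[x,y,u]$ contributes the augmented chain complex of the simplex with vertex set $D$. This summand is exact unless $D=\emptyset$, that is, unless $y=x$. So \eqref{eq:cube} is a resolution of $\Delta_x$ of length $|\Asc_R(x)|$.

For $J\subseteq\Asc_L(x)$, composition with the surjection $U_x\to U_{w_0(J)x}$ identifies $Ae_{w_0(J)x}$ with the span of those $[v,y,x]$ for which $y\succeq_Lw_0(J)x$. The same argument gives a resolution of $\Delta'_x$ of length $|\Asc_L(x)|$.

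If $x\ne\id$, both lengths are at most $r-1$. For $x=\id$, note that the central idempotent $p_{w_0}\in H$ acts on $U$ as a nonzero central idempotent $\varepsilon\in A$. It kills $U_w$ for all $w\ne\id$, so $\varepsilon A^1=0$. As $A^1$ has codimension one, $A=\C\varepsilon\times A^1$. Hence $\Delta_{\id}$ and $\Delta'_{\id}$ are projective.
\end{proof}

\begin{proposition}\label{prop:gldim}
\begin{enumerate}[label={\rm(\alph*)}]
\item The global dimension of $A$ is at most $2r-2$.
\item Every bounded complex of $A$-modules receives a quasi-isomorphism from a bounded complex of direct sums of modules $e_wA$.
\item For every $Q\in\add U$ there is $Q'\in\scrU$ such that $Q\oplus Q'\in\scrU$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:layers} and Lemma~\ref{lem:standard}, the bimodule $A$ has projective dimension at most $2(r-1)$. A projective bimodule resolution of $A$ splits on either side, so tensoring it with a module $N$ gives a projective resolution of $N$. This proves (a).

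By the horseshoe lemma, $A$ also has a finite bimodule resolution $R$ by direct sums of bimodules $Ae_v\otimes_\C e_wA$. For a bounded complex $N$, the map $N\otimes_AR\to N$ is the quasi-isomorphism required in (b).

Finally, take $N=\Hom_H(U,Q)$. This module is projective, so the resolution $N\otimes_AR$ splits. Thus the sum of $N$ and the odd terms is isomorphic to the sum of the even terms. Since $\Hom_H(U,-)$ is an equivalence from $\add U$ to the projective $A$-modules which sends $U_w$ to $e_wA$, we obtain (c).
\end{proof}

\subsection{The derived equivalence and the resolution theorem}
For a full additive subcategory $\scrC\subseteq\rmod H$, let $D^b(\scrC)$ be the Verdier quotient of the bounded homotopy category $K^b(\scrC)$ by the complexes which are exact as complexes of $H$-modules. Since $U_{\id}=H$, the exact functor $N\mapsto Ne_{\id}$ sends $\Hom_H(U,X)$ to $X$ for every $H$-module $X$.

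\begin{theorem}\label{thm:derived}
If $\scrU\subseteq\scrC$, then the inclusion induces a triangle equivalence $D^b(\scrC)\simeq D^b(\rmod H)$. In particular,
\[
D^b(\scrN(n))\simeq D^b(\scrP(n))\simeq D^b(\rmod H_n).
\]
\end{theorem}

\begin{proof}
Let $X$ be a bounded complex of $H$-modules. Apply Proposition~\ref{prop:gldim}(b) to $\Hom_H(U,X)$ and multiply by $e_{\id}$. The result is a quasi-isomorphism $C\to X$ with $C\in K^b(\scrU)$. So the functor is essentially surjective.

Let $X,Y\in K^b(\scrC)$. A morphism from $X$ to $Y$ in $D^b(\rmod H)$ is given by a roof $X\leftarrow Z\to Y$ whose left arrow is a quasi-isomorphism. By the first paragraph we may replace $Z$ by an object of $K^b(\scrU)$, so the functor is full. The roof represents zero exactly when $Z'\to Z\to Y$ is null-homotopic for some quasi-isomorphism $Z'\to Z$. We may replace $Z'$ in the same way, so the functor is faithful.
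\end{proof}

\begin{remark}
Induction products of poset modules are poset modules~\cite[Proposition 3.21]{DHT}, and their restrictions are sums of tensor products of poset modules~\cite[Lemma 3.3]{CKO}. Theorem~\ref{thm:derived} also applies to these tensor products, with $W=\SG_k\times\SG_{n-k}$. As the equivalences come from inclusions, they commute with induction and restriction. Moreover, $G_0(\scrP(n))$ is spanned by the irreducible modules~\cite[Lemma 3.1]{CKO}, so it coincides with the Grothendieck group of $D^b(\scrP(n))$. Thus Theorem~\ref{thm:derived} lifts \eqref{eq:CKO} together with its product and coproduct.
\end{remark}

\begin{theorem}\label{thm:upper}
If $r\ge3$, then every $H$-module has a $\scrU$-resolution of length at most $2r-4$. In particular, $\rd(\scrP(n))\le\rd(\scrN(n))\le2n-6$ for $n\ge4$.
\end{theorem}

\begin{proof}
Put $d=2r-4$ and let $X$ be an $H$-module. By self-injectivity, $X$ is the kernel of a map between free modules. Hence $\Hom_H(U,X)$ is the kernel of a map between projective $A$-modules. By Proposition~\ref{prop:gldim}(a), its projective dimension is at most $d$. Resolve it in degrees $0,\dots,d-1$ by direct sums of modules $e_wA$. The next kernel is projective. Multiplying by $e_{\id}$ gives an exact sequence
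\[
0\to Q\to C_{d-1}\to\cdots\to C_0\to X\to0
\]
with $C_i\in\scrU$ and $Q\in\add U$. Choose $Q'$ as in Proposition~\ref{prop:gldim}(c), and add the identity map of $Q'$ to $Q\to C_{d-1}$. This gives the desired resolution. The last assertion follows from Lemma~\ref{lem:ideal}.
\end{proof}

\begin{example}
Kim--Searles~\cite{KS} showed that every right weak Bruhat interval in the hyperoctahedral group is the set of type $B$ linear extensions of a $B_n$ poset. So Theorem~\ref{thm:derived} applies to their category of $B_n$ poset modules. For $n\ge3$, every $H_n^B(0)$-module has a resolution of length at most $2n-4$ in that category.
\end{example}

\section{Lower bounds I: Naturally labeled posets}\label{sec:natural}

We now show that the bound $2n-6$ is attained. We first reduce the problem to finding a long exact sequence of functors on $\scrN(n)$. We then construct such a sequence by induction on $n$, gaining two terms at each step.

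\subsection{A criterion}
Let $\scrC$ be a full additive subcategory of $\rmod H$ which contains $H$. By a \emph{$j$-extension on $\scrC$} we mean an exact sequence
\begin{equation}\label{eq:functors}
0\to G_{j+1}\to G_j\to\cdots\to G_1\to G_0\to0
\end{equation}
of covariant $\C$-linear functors from $\scrC$ to finite dimensional vector spaces. Since $\End_H(H)=H$, its value at $H$ is an exact sequence of left $H$-modules. We call \eqref{eq:functors} \emph{essential} if this value has nonzero class in $\Ext^j_H(G_0(H),G_{j+1}(H))$.

\begin{lemma}\label{lem:criterion}
Suppose that $\scrC$ has an essential $j$-extension with $j>2$. If $T\in\scrC$ has $H$ as a direct summand, then $\rd(\add T)\ge j-2$.
\end{lemma}

\begin{proof}
Let $B=\End_H(T)$ and let $e\in B$ be the projection onto $H$. Evaluating \eqref{eq:functors} at $T$ and taking linear duals, we obtain right $B$-modules $N,N'$ and a class $\kappa\in\Ext_B^j(N,N')$. By assumption, its image $\kappa e$ under the exact functor $(-)e:\rmod B\to\rmod H$ is nonzero.

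A projective presentation of $N$ comes from a map $T_1\to T_0$ in $\add T$. Let $X$ be the kernel of this map. Then $\Hom_H(T,X)$ is a second syzygy of $N$. So $\kappa$ is the Yoneda product of a class $\kappa'\in\Ext_B^{j-2}(\Hom_H(T,X),N')$ with a class of degree two, and $\kappa'e\ne0$.

Suppose that $C\to X$ is an $\add T$-resolution of length less than $j-2$. In $D^b(\rmod B)$, the composite
\[
\Hom_H(T,C)\to\Hom_H(T,X)\xrightarrow{\ \kappa'\ }N'[j-2]
\]
is zero, because its source is a bounded complex of projectives with no term in homological degree $j-2$. After we apply $(-)e$, the first arrow becomes the quasi-isomorphism $C\to X$. Hence $\kappa'e=0$, a contradiction.
\end{proof}

\subsection{Two restrictions of a poset module}
Define embeddings $a,b:H_{n-1}\to H_n$ by $a(p_i)=p_i$ and $b(p_i)=p_{i+1}$, and denote their images by $H'$ and $H''$. Put
\[
\xi=p_1p_2\cdots p_{n-1}\qquad\text{and}\qquad\eta=\pi_{n-1}\cdots\pi_2\pi_1.
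\]
The braid relations and the equalities $p_i\pi_i=\pi_ip_i=0$ give
\begin{equation}\label{eq:xi}
b(h)\xi=\xi a(h),\qquad a(h)\eta=\eta b(h),\qquad\xi\eta=\eta\xi=0\qquad(h\in H_{n-1}).
\end{equation}
Since $p_1\xi=\xi=\xi p_{n-1}$, it follows that
\begin{equation}\label{eq:xiideal}
H_n\xi=H''\xi=\xi H'=\xi H_n.
\end{equation}
The involutive automorphism $\omega:p_i\mapsto\pi_{n-i}$ of $H_n$ interchanges $H'$ with $H''$ and $\xi$ with $\eta$.

Let $M_a$ and $M_b$ be the restrictions of an $H_n$-module $M$ along $a$ and $b$. By \eqref{eq:xi}, multiplication by $\xi$ is an $H_{n-1}$-homomorphism $M_b\to M_a$. The next lemma is the only step of this section that uses natural labelings.

\begin{lemma}\label{lem:split}
For $M\in\scrN(n)$, the exact sequences of $H_{n-1}$-modules
\[
0\to\ker\xi\to M_b\to M\xi\to0\qquad\text{and}\qquad0\to M\xi\to M_a\to M_a/M\xi\to0
\]
split, and all their terms lie in $\scrN(n-1)$.
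\end{lemma}

\begin{proof}
We may assume that $M=M_P$. Grouping linear extensions by their last letter $m$ decomposes $M_a$ into the modules of the posets $P\setminus\{m\}$, relabeled in increasing order. Grouping them by their first letter does the same for $M_b$. All these posets are naturally labeled.

By \eqref{eq:action}, the operator $p_i$ either kills a word or, up to sign, arranges its letters in positions $i,i+1$ in decreasing order. So for $\gamma\in\Sigma_R(P)$, the element $\gamma\xi$ is zero or, up to sign, a linear extension ending in $1$. If $1$ is not maximal in $P$, then $M\xi=0$ and we are done.

If $1$ is maximal, then it is incomparable to every other element, because $P$ is naturally labeled. In this case $\xi$ sends each linear extension $1\gamma'$ to $\pm\gamma'1$. Thus $M\xi$ is the summand of $M_a$ with last letter $1$, and $\xi$ maps the summand of $M_b$ with first letter $1$ isomorphically onto it. Both sequences therefore split, and $\ker\xi$ and $M_a/M\xi$ are isomorphic to the sums of the remaining summands.
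\end{proof}

\subsection{A homology functor}
In this subsection all modules are left modules. We write ${}_aX$ and ${}_bX$ for the restrictions of an $H_n$-module $X$, and $\Ind_aY$ and $\Ind_bY$ for the modules induced from an $H_{n-1}$-module $Y$. Multiplication gives homomorphisms $\xi:{}_aX\to{}_bX$ and $\eta:{}_bX\to{}_aX$. We also put
\[
\widehat Y:=H_n\xi\otimes_{H'}Y=\xi\otimes Y\ \subseteq\ \Ind_aY.
\]

A \emph{differential space} is a vector space with an endomorphism $\partial$ such that $\partial^2=0$. For $n\ge3$, we define an exact functor $\Phi_n$ from $H_n$-modules to differential spaces.

Norton's description of the projective modules shows that $H_3\cong\C\times\C\times\Pi$, where $\Pi$ is the path algebra of the quiver $\bullet\rightleftarrows\bullet$ modulo the paths of length two. Let $f$ be the identity of $\Pi$ and $\delta$ the sum of the two arrows. Multiplication by $\delta$ on either side of $\Pi$ has kernel and image $\rad\Pi$. Put $\Phi_3(X)=fX$ with $\partial=\delta$. For $n\ge4$, put
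\[
\Phi_n(X)=\Phi_{n-1}({}_bX)\oplus\Phi_{n-1}({}_aX)
\qquad\text{with differential}\qquad
\begin{pmatrix}\partial&\Phi_{n-1}(\xi)\\ \Phi_{n-1}(\eta)&-\partial\end{pmatrix}.
\]
This matrix squares to zero by \eqref{eq:xi}. Let $h_n(X)$ be the homology of $\Phi_n(X)$. Short exact sequences of modules give long exact sequences for $h_n$.

\begin{lemma}\label{lem:homology}
Let $Y$ be a left $H_{n-1}$-module.
\begin{enumerate}[label={\rm(\alph*)}]
\item For $n\ge3$, we have $h_n(\Ind_aY)=h_n(\Ind_bY)=0$.
\item For $n\ge4$, there is a map of differential spaces $\Phi_{n-1}(Y)\to\Phi_n(\widehat Y)$, natural in $Y$, which is injective on homology.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on $n$. For $n=3$ the induced modules are projective, as $H_2$ is semisimple, and $h_3(H_3)=0$. Let $n\ge4$ and $X=\Ind_aY$. Sorting the basis $\{p_w\}$ by double cosets gives
\[
H_n=H'\oplus H'p_{n-1}H'=\xi H'\oplus H''H'.
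\]
The first summands correspond to the conditions $w(n)=n$ and $w(n)=1$, respectively. The second summands are $H'\otimes_{H_J}H'$ with $J=[n-3]$, and $H''\otimes_{H_K}H'$ with $K=\{2,\dots,n-2\}$. We obtain the Mackey decompositions
\begin{equation}\label{eq:mackey}
{}_aX\cong(1\otimes Y)\oplus\Ind_a({}_aY),\qquad{}_bX\cong(\xi\otimes Y)\oplus\Ind_a({}_bY),
\end{equation}
in which the inductions on the right go from $H_{n-2}$ to $H_{n-1}$.

The element $\xi$ maps $1\otimes Y$ isomorphically onto $\xi\otimes Y$, and $\eta$ kills $\xi\otimes Y$. So $\Phi_{n-1}(\xi\otimes Y)\oplus\Phi_{n-1}(1\otimes Y)$ is a differential subspace of $\Phi_n(X)$. It is the cone of an isomorphism, hence acyclic. By \eqref{eq:xiideal} we have $\xi X=\xi\otimes Y$, so the differential on the quotient is triangular. Its two diagonal parts are acyclic by \eqref{eq:mackey} and the induction hypothesis. Thus $h_n(X)=0$.

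For $X=\Ind_bY$, apply $\omega$ to \eqref{eq:xiideal} and to the two decompositions of $H_n$. This gives $\eta X=\eta\otimes Y$ and
\[
{}_bX\cong(1\otimes Y)\oplus\Ind_b({}_bY),\qquad{}_aX\cong(\eta\otimes Y)\oplus\Ind_b({}_aY).
\]
The preceding argument now applies with $\xi$ and $\eta$ interchanged.

(b) By \eqref{eq:xi}, we have ${}_b\widehat Y\cong Y$ and $\eta\widehat Y=0$. So there is a natural exact sequence of differential spaces
\[
0\to\Phi_{n-1}(Y)\to\Phi_n(\widehat Y)\to(\Phi_{n-1}({}_a\widehat Y),-\partial)\to0,
\]
whose connecting map is induced by $\xi:{}_a\widehat Y\to{}_b\widehat Y$. Since $\xi\in H'p_{n-1}H'$, the module ${}_a\widehat Y$ lies in the summand $\Ind_a({}_aY)$ of \eqref{eq:mackey}. Multiplication by $\xi$ sends this whole summand into $\widehat Y$. Hence $\xi:{}_a\widehat Y\to{}_b\widehat Y$ factors through $\Ind_a({}_aY)$, and the connecting map is zero by (a).
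\end{proof}

\subsection{The optimal length}

\begin{proposition}\label{prop:essential}
For $n\ge3$, there is an essential $(2n-4)$-extension on $\scrN(n)$.
\end{proposition}

\begin{proof}
Given a $j$-extension on $\scrN(n)$, break its value at $H_n$ into $j$ short exact sequences and compose their connecting maps. The resulting map
\begin{equation}\label{eq:connecting}
h_n(G_0(H_n))\to h_n(G_{j+1}(H_n))
\end{equation}
depends only on the Yoneda class, and it vanishes if that class is zero. We construct, by induction on $n$, a $(2n-4)$-extension for which \eqref{eq:connecting} is nonzero.

For $n=3$, take the sequence of functors of $M$ given by
\[
0\to\ker(\delta|_{Mf})\to Mf\xrightarrow{\ \delta\ }Mf\to Mf/M\delta\to0.
\]
Its value at $H_3$ is $0\to\rad\Pi\to\Pi\to\Pi\to\Pi/\rad\Pi\to0$. Both connecting maps are bijective since $h_3(\Pi)=0$, and $h_3(\Pi/\rad\Pi)=\C^2$.

Let $n\ge4$, and let \eqref{eq:functors} be the extension already constructed on $\scrN(n-1)$, with $j=2n-6$. Linear functors preserve split exact sequences. So Lemma~\ref{lem:split} gives three exact sequences, functorial in $M\in\scrN(n)$:
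\begin{gather*}
0\to G_{j+1}(\ker\xi)\to G_{j+1}(M_b)\to G_{j+1}(M\xi)\to0,\\
0\to G_{j+1}(M\xi)\to G_j(M\xi)\to\cdots\to G_1(M\xi)\to G_0(M\xi)\to0,\\
0\to G_0(M\xi)\to G_0(M_a)\to G_0(M_a/M\xi)\to0.
\end{gather*}
Splicing them yields a $(j+2)$-extension on $\scrN(n)$.

Now take $M=H_n$ and put $Y_i=G_i(H_{n-1})$. For a free $H_{n-1}$-module $V$, the natural map $V\otimes_{H_{n-1}}Y_i\to G_i(V)$ is an isomorphism. Since $M_a$, $M_b$ and $M\xi$ are free, we obtain isomorphisms of left $H_n$-modules
\[
G_{j+1}(M_b)\cong\Ind_bY_{j+1},\qquad G_0(M_a)\cong\Ind_aY_0,\qquad G_i(M\xi)\cong\widehat{Y_i}.
\]
By Lemma~\ref{lem:homology}(a), the connecting maps of the first and third sequences are bijective. By Lemma~\ref{lem:homology}(b), the iterated connecting map $h_n(\widehat{Y_0})\to h_n(\widehat{Y_{j+1}})$ of the second sequence restricts to the nonzero map $h_{n-1}(Y_0)\to h_{n-1}(Y_{j+1})$. So the composite of all the connecting maps is nonzero.
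\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $n\ge4$. Every finite dimensional $H_n(0)$-module $X$ has a resolution
\[
0\to C_{2n-6}\to\cdots\to C_1\to C_0\to X\to0
\]
in which each $C_i$ is a direct sum of modules of naturally labeled posets. For some $X$ there is no shorter resolution, even if direct summands of such sums are allowed. In particular, $\rd(\scrN(n))=2n-6$.
\end{theorem}

\begin{proof}
The first assertion is contained in Theorem~\ref{thm:upper}. For the second, let $T$ be the direct sum of the $M_P$ over all naturally labeled posets $P$ on $[n]$. Lemma~\ref{lem:criterion} and Proposition~\ref{prop:essential} give $\rd(\add T)\ge2n-6$.
\end{proof}

\section{Lower bounds II: Arbitrary posets}\label{sec:arbitrary}

In this section we prove a lower bound for any finite family of modules. Put $r=n-1$ and $\bfF=\bfF_{\{1\}}$. For $k\le n$, we regard complexes of $H_k$-modules as complexes of $H_n$-modules by \emph{inflation}, that is, by letting $p_k,\dots,p_{n-1}$ act as zero. Inflation sends $\bfF$ to $\bfF$ and is split by restriction. So the algebras $E_k=\Ext^*_{H_k}(\bfF,\bfF)$ form an increasing chain. Recall that a Hochschild class in $\HH^{2m}(H_n)$ gives a natural transformation $\id\to[2m]$ on $D^b(\rmod H_n)$ which commutes with the shift.

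\subsection{The Ext algebra of \texorpdfstring{$\bfF$}{F}}
We use the two-sided Coxeter complex, which goes back to Kato~\cite{Kat} and Linckelmann--Schroll~\cite{LS} for Hecke algebras with invertible parameter. It is the complex of bimodules $\sfD$ with
\[
\sfD_k=\bigoplus_{J\subseteq[r],\ |J|=r-k}H_n\otimes_{H_J}H_n\qquad(0\le k\le r),
\]
whose differential consists of the natural surjections with simplicial signs.

\begin{lemma}\label{lem:coxeter}
The homology of $\sfD$ is concentrated in degree $r$. There it is a free right module on one generator $\Omega$, which satisfies $h\Omega=\Omega\,\omega(h)$ for all $h\in H_n$.
\end{lemma}

\begin{proof}
The term indexed by $J$ is the direct sum of the spaces $p_w\otimes H_n$ with $J\subseteq\Asc_R(w)$. Filter $\sfD$ by $\ell(w)$. In the associated graded complex, $w$ contributes $H_n$ tensored with the augmented cochain complex of the simplex with vertex set $\Asc_R(w)$. This is exact unless $w=w_0$. So the homology lies in degree $r$, and taking the coefficient of $p_{w_0}$ identifies it with $H_n$.

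Let $\Omega=\sum_wp_w\otimes x_w$ be the cycle with $x_{w_0}=1$. Its image in the term indexed by $\{i\}$ is zero, which forces $x_{w_0s_i}=-p_i$. The coefficient of $p_{w_0}$ in $p_i\Omega$ is therefore $1+x_{s_iw_0}=1-p_{n-i}=\omega(p_i)$.
\end{proof}

Write $M^\omega$ for the twist of a module $M$ by $\omega$. The inclusion $H_n=\sfD_0\subseteq\sfD$ induces a morphism $\zeta_M:M\to M\otimes_{H_n}\sfD\simeq M^\omega[r]$. As $\omega^2=1$, the tensor square of this inclusion is a class
\[
z_n\in\HH^{2n-2}(H_n),
\]
which acts on $M$ as $\pm\zeta_{M^\omega}[r]\circ\zeta_M$. Let $c_n\in\HH^2(H_n)$ be the class of the first order deformation of $H_n$ given by the Hecke algebra over $\C[q]/(q^2)$ with quadratic relations $(p_i-1)(p_i+q)=0$.

\begin{proposition}\label{prop:ext}
For $n\ge3$, the algebra $E_n$ is a polynomial ring $\C[c,z_4,\dots,z_n]$, where $\deg c=2$ and $\deg z_k=2k-2$. The class $c_n$ acts on $\bfF$ as a nonzero multiple of $c$.
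\end{proposition}

\begin{proof}
Over $H_3$, the minimal projective resolution of $\bfF$ alternates between $\calP_{\{1\}}$ and $\calP_{\{2\}}$ with period two. Hence $E_3=\C[c]$.

Let $n\ge4$ and $M\in\{\bfF,\bfF^\omega\}$, and note that $\bfF^\omega=\bfF_{[r-1]}$. We claim that the restriction map
\begin{equation}\label{eq:restriction}
\Ext^*_{H_{J\cup\{r\}}}(M,\bfF)\to\Ext^*_{H_J}(M,\bfF)
\end{equation}
is bijective for every $J\subsetneq[r-1]$. Each parabolic subalgebra is the tensor product of the subalgebras attached to the connected components of its index set.

Suppose that $M=\bfF$. On a component not containing $1$, this module restricts to the projective module $\bfF_\emptyset$. So both sides of \eqref{eq:restriction} equal the Ext algebra over the component containing $1$, or $\C$ if $1\notin J$. That component is the same for $J$ and for $J\cup\{r\}$.

Suppose that $M=\bfF^\omega$. If $J\subseteq\{1\}$, then both algebras are semisimple and $M\cong\bfF$ over each, so both sides are $\C$. Otherwise $J$ contains some $i$ with $1<i<r$. For either index set, the component containing $i$ omits $1$ or $r$. Over this component $M$ and $\bfF$ are distinct irreducible modules, and one of them forms a block. So both sides vanish. This proves the claim.

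The terms of $M\otimes_{H_n}\sfD$ indexed by $[r-1]$ and $[r]$ form a subcomplex. The quotient is filtered by the two-term complexes indexed by $J$ and $J\cup\{r\}$, for $J\subsetneq[r-1]$. By Shapiro's lemma and the claim, it has no nonzero morphism to any shift of $\bfF$ in the derived category. We obtain a long exact sequence
\[
\cdots\to\Ext_{H_n}^{i-r}(M^\omega,\bfF)\xrightarrow{\ \zeta_M^*\ }\Ext^i_{H_n}(M,\bfF)\to\Ext^i_{H_{n-1}}(M,\bfF)\to\cdots.
\]
For $M=\bfF^\omega$ the third term is zero, since $M$ forms a block of $H_{n-1}$ and differs from $\bfF$. So $\zeta_M^*$ is bijective. For $M=\bfF$ the second arrow is split by inflation. Together these facts give an exact sequence
\[
0\to E_n\xrightarrow{\ z_n\ }E_n\to E_{n-1}\to0.
\]
Since $z_n$ is central in $E_n$, it follows that $E_n=E_{n-1}[z_n]$.

The image of $c_n$ in $\Ext^2_{H_n}(\bfF,\bfF)=\C c$ is the obstruction to lifting the character $\bfF$ to the deformed algebra. By the quadratic relations, a lift would send $p_1$ to $1$ and $p_2$ to $-q$. The braid relation would then give $-q=q^2=0$, which is false. So the obstruction is nonzero.
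\end{proof}

For the Ext algebra of the related nilCoxeter algebra, see Benson~\cite{Ben}.

\subsection{Resolutions by a finite family}
The next proof adapts the method of Koszul objects and ghost maps, used by Rouquier~\cite{Rou} and Bergh--Iyengar--Krause--Oppermann~\cite{BIKO}.

\begin{theorem}\label{thm:any}
Let $n\ge4$. For every $H_n$-module $T$, we have $\rd(\add T)\ge n-3$.
\end{theorem}

\begin{proof}
For $Y,Z\in D^b(\rmod H_n)$, put $\Hom^*(Y,Z)=\bigoplus_i\Hom(Y,Z[i])$ and
\[
\bbE(Y,Z)=\Hom^*(Y,Z)[c_n^{-1}].
\]
This space has at most countable dimension, and $\bbE$ sends triangles in either variable to long exact sequences.

We construct objects $Y_k\in D^b(\rmod H_k)$ for $3\le k\le n$, each in the triangulated subcategory generated by $\bfF$. Put $Y_3=\bfF$. Given $Y_{k-1}$, inflate it to $H_k$, so that $c_k$ and $z_k$ act on it and hence on $\bbE(Y_{k-1},T)$. By Proposition~\ref{prop:ext}, the class $c_k$ acts invertibly on $\bbE(\bfF,T)$. By the five lemma, it also acts invertibly on $\bbE(Y_{k-1},T)$. The operator $c_k^{1-k}z_k$ on this space has at most countably many eigenvalues. So we can choose $\lambda_k\in\C$ such that
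\[
y_k=z_k-\lambda_kc_k^{k-1}
\]
acts injectively on $\bbE(Y_{k-1},T)$. Define $Y_k$ by a triangle in $D^b(\rmod H_k)$,
\[
Y_{k-1}[2-2k]\xrightarrow{\ y_k\ }Y_{k-1}\xrightarrow{\ g_k\ }Y_k\to.
\]
By the choice of $\lambda_k$, the transformation $g_k^*:\bbE(Y_k,-)\to\bbE(Y_{k-1},-)$ vanishes on all shifts of objects of $\add T$.

Let $u_k=g_k\cdots g_4:\bfF\to Y_k$, with $u_3=\id$. Naturality gives $y_ku_{k-1}=u_{k-1}y_k$, and $y_4,\dots,y_n$ is a regular sequence in $E_n$ by Proposition~\ref{prop:ext}. Induction on $k$ now shows that $\Hom^*(\bfF,Y_k)\cong E_n/(y_4,\dots,y_k)$, with generator $u_k$. In particular, $\Hom^*(\bfF,Y_n)\cong\C[c]$, so $u_n$ is nonzero in $\bbE(\bfF,Y_n)$. Thus
\[
u_n^*=g_4^*\cdots g_n^*:\bbE(Y_n,Z)\to\bbE(\bfF,Z)
\]
is nonzero for $Z=Y_n$.

Truncating a projective resolution of $Y_n$ gives a triangle $Q\to Y_n\to X[m]\to$, where $X$ is a module and $Q$ is a bounded complex of projective modules. These modules are injective, so $\Hom^*(Y,Q)$ is concentrated in finitely many degrees for every $Y$. Hence $\bbE(-,Q)=0$, and $u_n^*$ is also nonzero for $Z=X$.

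Finally, consider a triangle $Z'\to Z\to Z''\to$. If one transformation between cohomological functors vanishes at $Z''$ and the next one vanishes at $Z'$, then by exactness their composite vanishes at $Z$. It follows by induction on $d$ that any $d+1$ consecutive maps $g_k^*$ compose to zero at a module with an $\add T$-resolution of length $d$. The composite of all $n-3$ of them is nonzero at $X$. So every $\add T$-resolution of $X$ has length at least $n-3$.
\end{proof}

The \emph{representation dimension}~\cite{Aus} of $H_n$ is the least global dimension of $\End_{H_n}(T)$, as $T$ ranges over the modules with $H_n\in\add T$.

\begin{corollary}\label{cor:bounds}
For $n\ge4$, we have
\[
n-3\le\rd(\scrP(n))\le2n-6\qquad\text{and}\qquad n-1\le\operatorname{rep.dim}H_n(0)\le2n-4.
\]
\end{corollary}

\begin{proof}
The upper bounds are Theorem~\ref{thm:upper} and Proposition~\ref{prop:gldim}(a). The first lower bound is Theorem~\ref{thm:any} for the direct sum of all poset modules. If $H_n\in\add T$ and $\End_{H_n}(T)$ has global dimension $g$, then the argument at the start of the proof of Theorem~\ref{thm:upper} gives $\rd(\add T)\le\max\{g-2,0\}$. So $g\ge n-1$ by Theorem~\ref{thm:any}.
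\end{proof}

We end by showing that arbitrary labelings can give shorter resolutions than natural ones.

\begin{proposition}
We have $\rd(\scrP(4))=1$, whereas $\rd(\scrN(4))=2$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main} and Corollary~\ref{cor:bounds}, it remains to show that $\rd(\scrP(4))\le1$. The projective modules $\calP_I$ which are not irreducible have dimension $3$, except for
\[
\calP_{\{2\}}=\sfB(1324,3412)\qquad\text{and}\qquad\calP_{\{1,3\}}=\sfB(2143,4231).
\]
For these two, the composition factors of $\rad\calP_I/\soc\calP_I$ are indexed by $\{1\},\{3\},\{1,3\}$ and by $\{2\},\{1,2\},\{2,3\}$, respectively. The idempotent $p_2$ therefore acts on this subquotient as a scalar. Since $p_1$ and $p_3$ are commuting idempotents, $\rad\calP_I/\soc\calP_I$ is semisimple in every case.

The socle of $\calP_I$ is spanned by the largest element of its interval. Removing that element leaves an interval, except when $I=\{1,3\}$. For this case, consider the five-dimensional module $\sfB(3142,4321)$. Its generator is fixed by $p_1$ and $p_3$, so it is a quotient of the six-dimensional module $p_1p_3H_4\cong\calP_{\{1,3\}}\oplus\bfF_{[3]}$. It has $\bfF_{[3]}$ as a composition factor, so it is isomorphic to $(\calP_{\{1,3\}}/\soc\calP_{\{1,3\}})\oplus\bfF_{[3]}$.

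Projective modules and semisimple modules lie in $\scrP(4)$. Let $X$ be a module without projective summands. By self-injectivity, its projective cover $Q\to X$ kills $\soc Q$. The kernel of $Q/\soc Q\to X$ lies in $\rad Q/\soc Q$ and is therefore semisimple. Adding copies of $\bfF_{[3]}$ to this kernel and to $Q/\soc Q$ gives a $\scrP(4)$-resolution of $X$ of length one.
\end{proof}

\end{document}
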